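\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Optimal Additive Error of Sourcewise Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{sourcewise spanner} of an $n$-node graph is a subgraph that approximately preserves the distances from $\sigma$ given sources to all nodes. Keeping $\sigma n$ edges gives no error at all. We ask how much additive error is needed to keep fewer, and we give matching upper and lower bounds when $\sigma$ is at most a small power of $n$. First, every graph with maximum edge weight $W$ has a sourcewise spanner with $O(n)$ edges and error $\Oish(\sigma^{3/2})W$, and the exponent $3/2$ cannot be improved, even in unweighted graphs. To our knowledge, this is the first tight exponent for the polynomial error of linear-size additive spanners. Second, at every size between $n\sigma^{1/2+\eps}$ and $n\sigma^{1-\eps}$, the optimal error is $\Theta(\log n/\log\sigma)W$. In particular, constant error may save almost nothing over keeping $\sigma$ shortest path trees. Neither lower bound can be extended to emulators. The main tool is a small tree that lets one source take the place of the starting nodes of a whole family of parallel shortest paths.
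\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ nodes and edge weights in $(0,W]$. A subgraph $H$ is a \emph{$+\beta$ spanner} for a set $P$ of demand pairs if
$$\dist_H(s,t)\le \dist_G(s,t)+\beta \quad\text{for all } (s,t)\in P.$$
We call the least such $\beta$ the \emph{error} of $H$. The standard cases are \emph{all-pairs} ($P=V\times V$), \emph{subset} ($P=S\times S$) and \emph{sourcewise} ($P=S\times V$). Throughout, $\sigma=|S|$, unweighted graphs have $W=1$, and $\Oish$ hides powers of $\log n$.

Spanners go back to Peleg and Sch\"affer~\cite{PS89}. Unweighted graphs have all-pairs spanners with error $2$, $4$ and $6$ on $O(n^{3/2})$, $\Oish(n^{7/5})$ and $O(n^{4/3})$ edges~\cite{ACIM99,Che13,BKMP10}. Ahmed, Bodwin, Darabi Sahneh, Kobourov and Spence~\cite{ABSKS20} carried this theory over to weighted graphs, with error measured in multiples of $W$. Among their results is a $+4W$ subset spanner on $O(n\sqrt\sigma)$ edges. Their error bounds were sharpened by Elkin, Gitlitz and Neiman~\cite{EGN21} and by La and Le~\cite{LL24}. Two basic questions about the price of sparsity have remained open.

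\begin{enumerate}
\item \emph{What error is needed at linear size?} Abboud and Bodwin~\cite{AB17} showed that it is polynomial. For all pairs in unweighted graphs, a long line of work (including \cite{BV16,HP18,BH22}) has placed it between $\Omega(n^{3/17})$~\cite{BHVWX24} and $O(n^{0.403})$~\cite{TZ23}. For weighted graphs the upper bound is $\Oish(\sqrt n)W$~\cite{EGN21}. We know of no standard choice of demand pairs for which the exponent of the error has been determined.

\item \emph{Is constant error as useful for sourcewise demands as for subset demands?} Cygan, Grandoni and Kavitha~\cite{CGK13} reach $\Oish(n\sqrt\sigma)$ edges for sourcewise demands, but with error $O(\log n)$. With error $2r$, the constructions in~\cite{CGK13,Par14} pay an extra factor $n^{\Theta(1/r)}$; see~\cite{Kav17,CCTY26} for further upper bounds. Parter's lower bound~\cite{Par14} of $\Omega(n\sigma^{1/r}/r)$ edges for error $2r-1$ does not show that this factor is needed.
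\end{enumerate}

We answer both questions for sourcewise spanners whose number of sources is at most a small power of $n$. In the lower bounds below, $\sigma$ is assumed to be sufficiently large in terms of $\eps$.

\begin{theorem}\label{thm:linear}
\begin{enumerate}
\item[(a)] Every weighted graph with $\sigma$ sources has a sourcewise spanner with $O(n)$ edges and error $O(\sigma^{3/2}\log^6 n)\,W$.
\item[(b)] For every $\eps>0$ there is $\delta>0$ such that, whenever $\sigma\le n^\delta$, there is an unweighted $n$-node graph with $\sigma$ sources in which every sourcewise spanner with at most $n\sigma^{\delta}$ edges has error at least $\sigma^{3/2-\eps}$.
\end{enumerate}
\end{theorem}

One can take $\delta=\Omega(\eps)$. So for $\sigma=n^{\alpha}$ the optimal error at linear size is at least $\sigma^{3/2-O(\alpha)}$, and for $(\log n)^{\omega(1)}\le\sigma\le n^{o(1)}$ it is $\sigma^{3/2\pm o(1)}$. The exponent $3/2$ also appears in the upper bounds for linear-size subset spanners of unweighted graphs~\cite{BV16,TZ23}, and part (a) builds on those arguments. Our main contribution is part (b). For comparison, the all-pairs lower bound with $S=V$ gives $\sigma^{3/17}$.

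\begin{theorem}\label{thm:log}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] Every weighted graph with $\sigma\ge2$ sources has a sourcewise spanner with $\Oish(n\sigma^{1/2+\eps})$ edges and error $O(\log n/\log\sigma)\,W$.
\item[(b)] There is $\delta>0$ such that, whenever $\log n\le\sigma\le n^\delta$, there is an unweighted $n$-node graph with $\sigma$ sources in which every sourcewise spanner with at most $n\sigma^{1-\eps}$ edges has error $\Omega(\log n/\log\sigma)$.
\end{enumerate}
\end{theorem}

Part (a) is a weighted version of a known tradeoff~\cite{CGK13,Par14}, and part (b) shows that its dependence on $n$ is necessary. For every constant $c$ there are graphs, with polynomially many sources, whose $+c$ sourcewise spanners need $n\sigma^{1-\eps}$ edges. Thus the $O(n\sqrt\sigma)$ subset bound has no sourcewise analogue with constant error.

In both theorems the upper bound allows weights and the lower bound does not use them. Between the two regimes our bounds no longer match, and here our lower bound does use weights.

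\begin{theorem}\label{thm:middle}
For every $\eps>0$ there is $\delta>0$ such that, whenever $\sigma\le n^\delta$ and $1\le k\le\sigma^{1/2-\eps}$, there is a weighted $n$-node graph with $\sigma$ sources in which every sourcewise spanner with at most $kn$ edges has error at least $\sigma^{-\eps}(\sigma/k^2)^{3/2}\,W$.
\end{theorem}

Finally, our lower bounds are specific to subgraphs. An \emph{emulator} may use any edge $(u,v)$, with weight $\dist_G(u,v)$.

\begin{theorem}\label{thm:emulator}
Every weighted graph with $\sigma$ sources has a sourcewise emulator with $O(n)$ edges and error $O(\sqrt\sigma\log^2n)\,W$, and one with $\Oish(n\sqrt\sigma)$ edges and error $2W$.
\end{theorem}

Table~\ref{tab:results} collects the bounds for spanners. We do not improve the all-pairs exponents.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{6pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
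\hline
Size & Error achievable & Error necessary \\ \hline
$O(n)$ & $\Oish(\sigma^{3/2})$ & $\sigma^{3/2-\eps}$ \\ \hline
$O(kn)$, $k\le\sigma^{1/2-\eps}$ & $\Oish(\sigma^{3/2}/k^2)$ & $\sigma^{3/2-\eps}/k^3$ (weighted) \\ \hline
$\Oish(n\sigma^{1/2+\eps})$ to $n\sigma^{1-\eps}$ & $O(\log n/\log\sigma)$ & $\Omega(\log n/\log\sigma)$ \\ \hline
\end{tabular}
\medskip
\caption{Error of sourcewise spanners in units of $W$. The lower bounds assume $\sigma\le n^{\delta}$, where $\delta$ depends on $\eps$; the last one also assumes $\sigma\ge\log n$.}
\label{tab:results}
\end{table}

\subsection{Technical Overview: Where Do the Sources Go?}

Lower bounds for additive spanners usually follow the \emph{obstacle product}~\cite{AB16,AB17}. An outer graph is made of straight lines in a lattice, each a unique shortest path. Every outer node is replaced by a dense inner graph, and every outer edge by a long path. A sparse spanner must damage many inner graphs along some line, and that line then has large error.

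The difficulty is that long lines need a wide lattice. With $p$ directions and lines of length $\ell$ in dimension $d$, there are about $\ell^d p$ starting nodes. If these are the sources, then $\sigma$ is far larger than $p$. The upper bound in Theorem~\ref{thm:linear}, on the other hand, is tight only if essentially every source sends its own path through every inner graph, that is, only if $\sigma\approx p$.

Our remedy is to use \emph{one source per direction}. Parallel lines behave like shortest paths from a common point at infinity. We realize this point as the root of a tree whose leaves are the starting nodes. Joining the root to each leaf by a separate path would use more nodes than we can afford. Short connections would create shortcuts for the other sources. A quadtree with suitably tilted edge lengths avoids both problems (Lemma~\ref{lem:tree}). After this step, the length, width and dimension of the lattice affect only $n$, and not $\sigma$.

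Theorem~\ref{thm:linear}(b) uses these trees twice. They provide the sources of the outer graph. They also let $p$ paths enter and leave an inner graph of about $p^2$ nodes through only about $\sqrt p$ ports. Inner graphs with few ports were advocated and constructed by Bodwin, Hoppenworth, Vassilevska Williams, Wein and Xu~\cite{BHVWX24}; we give a self-contained construction. Each port can then be given a path of length $p^2/\sqrt p=p^{3/2}$ without increasing the order of the node count. This is the source of the exponent.

Theorem~\ref{thm:log}(b) needs a second idea. A damaged line in a dense lattice costs only constant error, since a path can follow an intact parallel line and switch at the end. We therefore stack many lattices. Each line feeds a whole strip of parallel lines in the next lattice, and nearby alternatives all share the same history. The errors made at different levels then add up.

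\section{Potentials and Distribution Trees}\label{sec:trees}

A \emph{potential} on a graph is a function $\phi$ on its nodes with $|\phi(u)-\phi(v)|\le w(u,v)$ for every edge. The \emph{slack} of a step from $u$ to $v$ is
$$w(u,v)-\bigl(\phi(v)-\phi(u)\bigr)\ \ge\ 0,$$
and the slack of a path is the sum of the slacks of its steps. An $s\leadsto t$ path has length $\phi(t)-\phi(s)$ plus its slack. So if $G$ has an $s\leadsto t$ path of slack zero, then $\dist_H(s,t)-\dist_G(s,t)$ is the least slack of an $s\leadsto t$ path in $H$.

Our lower bound graphs contain \emph{wires}, which are edges of positive integer length. At the end of a construction, each wire is replaced by a path of unit edges. This adds fewer nodes than the length of the wire, and a path between original nodes uses either all of the replacement or none of it. We pad graphs with isolated nodes and add arbitrary sources to reach exactly $n$ and $\sigma$. If connectivity is desired, the components can be joined by bridges, which create no new paths within a component.

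\begin{lemma}[Distribution trees]\label{lem:tree}
Let $D\ge2$ and $\Gamma\ge1$ be integers, let $N\ge2$ be a power of two, and let $X\subseteq\{0,\dots,N-1\}^D$ be nonempty. Call $g:X\to\mathbb R$ \emph{admissible} if $|g(x)-g(x')|\le\Gamma\|x-x'\|_\infty$ for all $x,x'\in X$. Let $f$ be admissible, with all differences $f(x)-f(x')$ integral. Then there is a rooted tree of wires with leaf set $X$, total length at most $40\,\Gamma N|X|^{1-1/D}$, and root-to-leaf distances at most $10\,\Gamma N$, such that:
\begin{enumerate}
\item[(i)] $f$ extends to a potential on the tree in which every step away from the root has slack $0$, and every step toward the root has slack at least $\Gamma$;
\item[(ii)] every admissible $g$ extends to a potential on the tree in which every step, in either direction, has slack at least $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le\log_2N$, the nodes of level $j$ are the dyadic cubes of side $2^j$ that meet $X$. The parent relation is containment, and level $0$ is identified with $X$. Choose a representative point of $X$ in each node. Suppose a node of level $j$ has representative $z$ and its parent has representative $z'$. Join them by a wire of length
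$$f(z)-f(z')+8\Gamma2^{j}.$$
Since $\|z-z'\|_\infty<2^{j+1}$, this is an integer between $6\Gamma2^j$ and $10\Gamma2^j$. The bound on root-to-leaf distances follows.

For (i), give a node of level $j$ with representative $z$ the value $f(z)-8\Gamma(2^j-1)$. From parent to child the value increases by exactly the length of the wire. The reverse step therefore has slack twice that length. For (ii), give the node the value $g(z)$. The values at the two ends of the wire differ by at most $2\Gamma2^j$, so the slack is at least $4\Gamma2^j$.

Level $j$ has at most $\min\{|X|,(N/2^j)^D\}$ nodes. Put $\theta=N/|X|^{1/D}$. The sum of $2^j|X|$ over $2^j\le\theta$ is at most $2\theta|X|$. Since $D\ge2$, the sum of $2^j(N/2^j)^D$ over $2^j>\theta$ is also at most $2\theta|X|$. Hence the total length is at most $40\Gamma\theta|X|$.
\qed
\end{proof}

We call this the \emph{out-tree} for $f$. Applying the lemma to $-f$ and negating the potentials gives the \emph{in-tree} for $f$, in which the steps toward the root have slack zero.

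\section{Spanner Constructions}\label{sec:upper}

In this section $G$ is connected, $W=1$ by scaling, and $\dist$ means $\dist_G$. We break ties by an infinitesimal perturbation of the weights, and write $\pi(u,v)$ for the resulting \emph{canonical} shortest path. Subpaths of canonical paths are canonical. Hence two canonical paths that intersect do so in one common subpath.

\subsection{Linear Size}

The following is the branching argument of Coppersmith and Elkin~\cite{CE06}.

\begin{lemma}\label{lem:branch}
Consider a set of canonical paths in which at most $I$ pairs intersect. For any node set $X$, the union of the paths has at most $2|X|+4\sqrt{|X|\,I}$ edges incident to $X$.
\end{lemma}

\begin{proof}
At a node $v$, repeatedly select a path containing an edge at $v$ that lies on no previously selected path. If $m_v$ paths are selected, then $v$ has degree at most $2m_v$ in the union. Any two selected paths have different sets of edges at $v$, so $v$ is an endpoint of their common subpath. Thus $\sum_v\binom{m_v}2\le2I$, which gives $\sum_{v:\,m_v\ge1}(m_v-1)^2\le4I$. By Cauchy--Schwarz, $\sum_{v\in X}m_v\le|X|+2\sqrt{|X|\,I}$.
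\qed
\end{proof}

The next theorem gives Theorem~\ref{thm:linear}(a) for $k=1$. The distinction between large and small balls comes from Bodwin and Vassilevska Williams~\cite{BV16}, and the sampling at geometric rates is in the spirit of Woodruff~\cite{Woo10}.

\begin{theorem}\label{thm:upper}
For every $k\ge1$, there is a sourcewise spanner with $O(kn)$ edges and error $O(\sigma^{3/2}k^{-2}\log^6n+\log^3n)$.
\end{theorem}

\begin{proof}
Set
$$B=\left\lceil\frac{\sigma^2\log^4n}{k^2}\right\rceil,\qquad p=\min\left\{1,\frac{\sqrt k}{B^{3/4}}\right\},\qquad x=\frac{4\ln n}{p}.$$
A node is \emph{heavy} if its ball of radius $10x$ has at least $B$ nodes, and \emph{light} otherwise. Choose a maximal set of heavy nodes, called \emph{centers}, whose balls of radius $10x$ are pairwise disjoint. A node is \emph{covered} if it is within distance $22x$ of a center. By maximality, every node within distance $2x$ of a heavy node is covered.

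Assign each covered node to a nearest center. Each center receives its whole ball of radius $10x$, so we may split the nodes assigned to it into \emph{cells} of size in $[B,2B)$. There are at most $n/B$ cells. Write $c(C)$ for the center of the cell $C$.

\medskip\noindent\emph{Construction.} The spanner $H$ is the union of three subgraphs.
\begin{itemize}
\item $H_0$ is a spanner with $O(n)$ edges and multiplicative stretch $O(\log n)$~\cite{ADDJS93}.
\item Let $Y$ contain each node independently with probability $p$. Then $H_1$ is the union of the paths $\pi(y,y')$ with $y,y'\in Y$, $y$ light, and $\dist(y,y')\le5x$.
\item For $0\le i\le\lceil\log_2n\rceil$, let $D_i$ contain each cell independently with probability $\min\{1,2^{2-i}\ln n\}$. In particular, $D_0$ contains all cells. For $s\in S$ and $C\in D_i$, let $P_i(s,C)$ be the longest suffix of $\pi(s,c(C))$ that meets at most $2^{i+1}$ cells. Then $H_2$ consists of those edges of these suffixes that have a covered endpoint.
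\end{itemize}
A canonical path of length at least $x$ has more than $x$ nodes. A suffix $P_i(s,C)$ that is not the whole path meets exactly $2^{i+1}$ cells. By a union bound, the following hold with probability $1-o(1)$:
\begin{enumerate}
\item[(A)] every canonical path of length at least $x$ contains a node of $Y$;
\item[(B)] every $P_i(s,C)$ either starts at $s$ or meets a cell of $D_{i+1}$.
\end{enumerate}
For the largest $i$, every suffix starts at $s$.

\medskip\noindent\emph{Size.} Suppose two paths $\pi(y_1,y_2)$ and $\pi(y_3,y_4)$ of $H_1$ intersect, where $y_1$ is light. Then all four endpoints lie within distance $10x$ of $y_1$. The expected number of such pairs is therefore $O(np(1+pB)^3)$. By Lemma~\ref{lem:branch} and concavity, $H_1$ has $O(n+np^2B^{3/2})=O(kn)$ edges in expectation.

Let $\lambda_C$ be the number of suffixes that meet the cell $C$. Each index $i$ contributes $O(\sigma(n/B)\log n)$ to the expectation of $\sum_C\lambda_C$. Apply Lemma~\ref{lem:branch} to each cell and the suffixes that meet it. This bounds the size of $H_2$ by $\sum_CO(|C|+\sqrt B\,\lambda_C)$, whose expectation is $O(n+n\sigma\log^2n/\sqrt B)=O(kn)$. By Markov's inequality, we can fix an outcome with $O(kn)$ edges in which (A) and (B) hold.

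\medskip\noindent\emph{Error.} Fix $s\in S$, and let $\err(v)=\dist_H(s,v)-\dist(s,v)$. Because $H_0\subseteq H$,
\begin{equation}\label{eq:near}
\err(v)\le\err(u)+O(\dist(u,v)\log n)\qquad\text{for all }u,v.
\end{equation}
Next suppose that $u$ lies on $\pi(s,v)$, and that $H$ contains every edge of $\pi(u,v)$ with a covered endpoint. We claim that
\begin{equation}\label{eq:far}
\err(v)\le\err(u)+O(x\log n).
\end{equation}
Consider an edge $(u',v')$ of $\pi(u,v)$, in this order, with both endpoints uncovered, $\dist(u,u')\ge x$ and $\dist(v',v)\ge x$. By (A), the path has a node $y\in Y$ at most $2x$ before $u'$ and a node $y'\in Y$ at most $2x$ after $v'$. The node $y$ is light because $u'$ is uncovered, and $\dist(y,y')\le5x$. So the edge belongs to $H_1$. Hence $H$ contains all of $\pi(u,v)$ except possibly a prefix and a suffix of length $O(x)$. Replacing these by paths in $H_0$ proves~\eqref{eq:far}.

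Let $C\in D_i$. If $P_i(s,C)$ starts at $s$, then $\err(c(C))=O(x\log n)$ by~\eqref{eq:far}. Otherwise (B) gives a node $u$ of $P_i(s,C)$ in a cell $C'\in D_{i+1}$. Applying \eqref{eq:far} from $u$ to $c(C)$, and \eqref{eq:near} from $c(C')$ to $u$, gives
$$\err(c(C))\le\err(c(C'))+O(x\log n).$$
By downward induction on $i$, every center has error $O(x\log^2n)$. By~\eqref{eq:near}, so does every covered node.

For an arbitrary target $t$, apply~\eqref{eq:far} to the longest suffix of $\pi(s,t)$ that has no covered node. If this suffix is not the whole path, also apply~\eqref{eq:near} to the edge preceding it. We obtain $\err(t)=O(x\log^2n)$, which is the claimed bound.
\qed
\end{proof}

\subsection{Logarithmic Error}

The \emph{$d$-light initialization} of $G$ consists of the $d$ lightest edges at each node, or all of them if there are fewer. We use the main lemma of Ahmed et al.

\begin{lemma}[\cite{ABSKS20}]\label{lem:light}
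If a shortest path has $\ell$ edges missing from the $d$-light initialization, then $\Omega(d\ell)$ nodes are adjacent to the path in the initialization.
\end{lemma}

\begin{theorem}\label{thm:logupper}
For every integer $r\ge1$, there is a sourcewise spanner with error $2r$ and $O\bigl(n\sqrt{r\sigma n^{1/r}\log n}\bigr)$ edges.
\end{theorem}

\begin{proof}
Let $K=\lceil n^{1/r}\rceil$ and $d=\lceil\sqrt{r\sigma K\log n}\,\rceil$. Start with the $d$-light initialization $H_0$; ``missing'' will refer to $H_0$. For $0\le i<r$, let $R_i$ contain each node independently with probability $\min\{1,C\ln n/(dK^i)\}$, for a large constant $C$. For each $s\in S$ and $v\in R_i$, add the last $K^{i+1}$ missing edges of $\pi(s,v)$, or all of them if there are fewer. The expected size of the resulting subgraph $H$ is $O(nd+r\sigma Kn\log n/d)$, as required. By Lemma~\ref{lem:light}, with high probability every canonical path with at least $K^i$ missing edges is adjacent in $H_0$ to a node of $R_i$.

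Fix $s$ and define $\err$ as before. We show that $\err(v)\le2(r-1-i)$ for $v\in R_i$. This is clear if all of $\pi(s,v)$ is in $H$, as is always the case for $i=r-1$. Otherwise, $H$ contains a suffix of $\pi(s,v)$ with $K^{i+1}$ missing edges. Some node $u$ of this suffix is adjacent in $H_0$ to a node $v'\in R_{i+1}$. Then $\err(v)\le\err(u)\le\err(v')+2$, and downward induction applies.

Now let $t$ be any target for which $\pi(s,t)$ has a missing edge. Let $u$ be the endpoint of the last missing edge that is closer to $t$. Then $u$ has at least $d$ neighbors in $H_0$, and with high probability one of them is a node $v\in R_0$. Thus $\err(t)\le\err(u)\le\err(v)+2\le2r$.
\qed
\end{proof}

Taking $r=\lceil\log n/(\eps\log\sigma)\rceil$ proves Theorem~\ref{thm:log}(a).

\subsection{Emulators}

\begin{proof}[of Theorem~\ref{thm:emulator}]
For the first claim, use the definitions from Theorem~\ref{thm:upper} with $B=\sigma$, $p=1/\sqrt\sigma$ and $x=4\ln n/p$. Keep $H_0$, replace each path of $H_1$ by a single edge, and join every source directly to every center. (Sampling of this kind is standard for sparse emulators; compare~\cite{Hop23}.) The expected size is $O(n+np(1+pB)+\sigma n/B)=O(n)$.

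Every covered node has error $O(x\log n)$ by~\eqref{eq:near}. On a canonical path without covered nodes, all nodes are light. By (A), consecutive nodes of $Y$ on such a path are at distance less than $x+2$, so they are joined by an emulator edge. The path is therefore traversed exactly, except for a prefix and a suffix of length $O(x)$. Splitting $\pi(s,t)$ at its last covered node gives error $O(x\log n)$.

For the second claim, take the $d$-light initialization with $d=\lceil\sqrt{\sigma\log n}\,\rceil$, sample $R_0$ as in Theorem~\ref{thm:logupper}, and join every source directly to every node of $R_0$. The last paragraph of that proof applies with $\err(v)=0$.
\qed
\end{proof}

\section{Lower Bounds with Polynomial Error}\label{sec:poly}

\subsection{From Exact Distances to Sourcewise Error}

\begin{definition}[Gadget]
A \emph{gadget} is a graph $F$ with at most $\nu$ nodes and weights in $(0,1]$, together with distinct \emph{in-ports} $u_1,\dots,u_b$ and \emph{out-ports} $v_1,\dots,v_b$, a set $\Pi\subseteq[b]\times[b]$, and parameters $M,\Delta\ge1$ and $\eta>0$, such that for every $(i,j)\in\Pi$:
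\begin{itemize}
\item there is a shortest $u_i\leadsto v_j$ path of length at most $\Delta$, and every other $u_i\leadsto v_j$ path is longer by at least $\eta$;
\item exactly $M$ edges of this path are designated \emph{critical} for $(i,j)$.
\end{itemize}
No edge is critical for two pairs. The \emph{density} of the gadget is $|\Pi|M/\nu$.
\end{definition}

The next lemma turns a gadget into a lower bound with only $|\Pi|$ sources and error close to $\nu/b$. The outer graph alternates between two blocks of coordinates, as in Hesse~\cite{Hes03} and Abboud and Bodwin~\cite{AB17}.

\begin{lemma}\label{lem:amplify}
Given a gadget and an integer $d\ge1$, put
$$q=\lceil b^{1/d}\rceil,\qquad\gamma=\left\lfloor\frac{\nu}{b\,d\,q^2}\right\rfloor,\qquad\ell=\max\{b,\lceil\gamma/\eta\rceil\}.$$
Suppose that $\gamma\ge4\Delta$, that the density is at least $86\cdot16^dk$, and that $n\ge43\,\ell\nu(4\ell q)^{2d}$. Then there is an $n$-node graph with $W=1$ and $|\Pi|$ sources in which every sourcewise spanner with at most $kn$ edges has error at least $\gamma/2$. If the gadget is unweighted, so is this graph.
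\end{lemma}

\begin{proof}
Let $N$ be the largest power of two with $43\,\ell\nu N^{2d}\le n$. Then $N\ge2\ell q$. Choose distinct vectors $a_1,\dots,a_b\in\{0,\dots,q-1\}^d$, and let $R=\gamma dq^2$. We write $|\cdot|$ for the Euclidean norm.

\medskip\noindent\emph{The lattice.} Take a copy $F(t,x,y)$ of the gadget for each $0\le t<\ell$ and each $x,y\in\{0,\dots,N-1\}^d$. For each $i\in[b]$, add the following wires of length $R+\gamma|a_i|^2$, whenever both copies exist:
\begin{itemize}
\item for even $t$, from $v_i$ in $F(t,x,y)$ to $v_i$ in $F(t+1,x,y+a_i)$;
\item for odd $t$, from $u_i$ in $F(t,x,y)$ to $u_i$ in $F(t+1,x+a_i,y)$.
\end{itemize}
These wires have \emph{label} $a_i$, and we call the direction of increasing $t$ \emph{forward}.

Fix $s=(i,j)\in\Pi$, and let $\lambda_s=\dist_F(u_i,v_j)$. In an even layer $t$, the \emph{entry} and \emph{exit} of a copy are $u_i$ and $v_j$, and we set $\alpha_t=a_j$. In an odd layer they are $v_j$ and $u_i$, and we set $\alpha_t=a_i$. A wire from layer $t$ to layer $t+1$ is \emph{proper} for $s$ if its label is $\alpha_t$. A proper wire leads from an exit to an entry.

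For a node $z$ of $F(t,x,y)$, define
$$\phi_s(z)=2\gamma\bigl(\ip{a_i}{x}+\ip{a_j}{y}\bigr)+c_t+\min\{\dist_F(\mathrm{entry},z),\lambda_s\},$$
where $c_0=0$ and $c_{t+1}=c_t+\lambda_s+R-\gamma|\alpha_t|^2$. Within each copy this is a potential, and it increases by $\lambda_s$ from entry to exit. Along a forward wire with label $a$ that leaves layer $t$, it increases by
$$R+2\gamma\ip{\alpha_t}{a}-\gamma|\alpha_t|^2+\zeta\ =\ \bigl(R+\gamma|a|^2\bigr)-\gamma|a-\alpha_t|^2+\zeta.$$
Here $\zeta$ is $\lambda_s$ plus the change in the last term of $\phi_s$. Thus $0\le\zeta\le2\Delta$, and $\zeta=0$ for a proper wire.

Consequently, a forward step on a proper wire has slack $0$, and a forward step on any other wire has slack at least $\gamma-2\Delta\ge\gamma/2$. The displayed increase is nonnegative, since $R\ge\gamma|\alpha_t|^2$. So every backward step has slack at least $R\ge\gamma$.

\medskip\noindent\emph{The sources.} Let $X=\{0,\dots,N/2-1\}^{2d}$. For $s=(i,j)\in\Pi$, identify $X$ with the ports $u_i$ of the copies $F(0,x,y)$, $(x,y)\in X$. On this set, every $\phi_{s'}$ is a linear function plus a constant and is admissible for $\Gamma=4\gamma dq$, and $\phi_s$ is integral. Attach the out-tree for $\phi_s$ from Lemma~\ref{lem:tree}. Its root is the source $s$.

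Extend $\phi_s$ to its own tree by part (i) of the lemma, and to all other trees by part (ii). It is now a potential on the whole graph. Outside the gadget copies, the steps down the tree of $s$ and the forward steps on proper wires have slack $0$. All other steps outside the copies have slack at least $\gamma/2$.

The gadgets have at most $\ell\nu N^{2d}$ nodes. The lattice wires have total length at most $\ell N^{2d}b\cdot2R\le2\ell\nu N^{2d}$. Since $|\Pi|\le b^2\le\ell b$, the trees have total length at most
$$\ell b\cdot160\,\gamma dq\,(N/2)^{2d}\le40\,\ell\nu N^{2d}.$$
So the graph has at most $n$ nodes after subdivision.

\medskip\noindent\emph{The error.} For each $s\in\Pi$ and $(x,y)\in X$, define a \emph{line} as follows. It descends from $s$ to $F(0,x,y)$, crosses each copy along the shortest path from entry to exit, and moves between copies along proper wires. It ends at an exit in layer $\ell-1$. It stays inside the lattice because $N\ge2\ell q$, and it has slack zero.

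Each line has $\ell M$ critical edges, namely those critical for $s$ in its $\ell$ copies. Two lines of the same source use disjoint sets of copies, so no edge is critical for two lines. Since $n<43\,\ell\nu(2N)^{2d}$, the total number of these edges is
$$|\Pi|\,\ell M\,(N/2)^{2d}\ >\ \frac{|\Pi|M}{\nu}\cdot\frac{n}{43\cdot16^d}\ \ge\ 2kn.$$
Thus a subgraph $H$ with at most $kn$ edges misses at least half of the critical edges of some line. It then misses a critical edge in at least $\ell/2$ of the copies on that line.

Let $s$ and $z$ be the endpoints of this line, and suppose that $H$ has an $s\leadsto z$ path of slack less than $\gamma/2$. This path must descend the tree of $s$, and from then on it can move between copies only by forward steps on proper wires. Since it ends at $z$, it visits exactly the copies of our line and crosses each from entry to exit. In at least $\ell/2$ of them it has slack at least $\eta$. Its total slack is at least $\ell\eta/2\ge\gamma/2$, a contradiction.
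\qed
\end{proof}

\subsection{An Unweighted Gadget}

We start from lattice lines whose directions are in convex position, as in~\cite{CE06}, and use distribution trees to reduce the number of ports.

\begin{lemma}\label{lem:unweighted}
For integers $\kappa\ge2$ and $M\ge\kappa^{17}$, there is an unweighted gadget with $M$ critical edges per pair and
$$|\Pi|=\kappa^4M,\quad\nu=\Theta(\kappa^3M^2),\quad b=\Theta(\kappa^{9/2}\sqrt M),\quad\Delta=O(\kappa^2M),\quad\eta=1.$$
Its density is $\Omega(\kappa)$.
\end{lemma}

\begin{proof}
Let $K=2\kappa^2$. For $a\in[\kappa]$, define
$$e_a=(a,\,K-a^2),\qquad\psi_a(x,y)=\frac{2ax+y}{K+a^2}.$$
Then $\psi_a(e_{a'})=1-(a-a')^2/(K+a^2)$. This lies in $(0,1]$, and equals $1$ only for $a'=a$. The function $\psi_a$ is also $1$-Lipschitz in the $\ell_\infty$ norm.

For each $a$ and each integer point $z\in[0,\kappa M)\times[0,\kappa^2)$, take the \emph{line} $z,z+e_a,\dots,z+Me_a$, with unit edges. These edges will be the critical ones. Since $K-a^2\ge\kappa^2$, lines with the same direction are node-disjoint. Hence all $\kappa^4M$ lines are edge-disjoint. Their union has at most $6\kappa^3M^2$ nodes, all in $[0,3\kappa^2M)^2$. On this union $\psi_a$ is a potential, and its steps of slack zero are exactly the steps by $+e_a$.

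Group the lines into \emph{classes} according to their direction $a$ and the fractional part of $\psi_a(z)$. There are at most $3\kappa^3$ classes, each with at most $\kappa^3M$ lines. Put the lines of each class into distinct positions of a square array of side $\lceil\sqrt{\kappa^3M}\,\rceil$. We now apply Lemma~\ref{lem:tree} with $D=2$, $\Gamma=1$ and $N=O(\kappa^2M)$.
\begin{itemize}
\item For each nonempty row, attach an out-tree for $\psi_a$ to the first nodes of its lines. Its root is an in-port.
\item For each nonempty column, attach an in-tree for $\psi_a$ to the last nodes of its lines. Its root is an out-port.
\end{itemize}
The integrality hypothesis holds within each class. There are $O(\kappa^{9/2}\sqrt M)$ trees, each of total length $O(\kappa^2M(\kappa^3M)^{1/4})$. Together they add $O(\kappa^{29/4}M^{7/4})=O(\kappa^3M^2)$ nodes. We pad with isolated ports to reach the stated $b$.

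Each line $\Lambda$, say of direction $a$, contributes the pair (its row, its column) to $\Pi$. Extend $\psi_a$ to these two trees by part (i) of Lemma~\ref{lem:tree}, and to all other trees by part (ii). A path of slack zero between the two roots descends to the first node of a line in the row, follows that line, and ascends from the last node of a line in the column. Only $\Lambda$ lies in both the row and the column. So the path through $\Lambda$ is the unique shortest path. Its length is $O(\kappa^2M)$, and all lengths are integers, so we can take $\eta=1$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:linear}(b)]
Assume $\eps\le1/2$, and let $d=\lceil8/\eps\rceil$ and $\delta\le\eps/30$. Use Lemma~\ref{lem:unweighted} with $\kappa=\lceil C\sigma^\delta\rceil$ and $M=\lfloor\sigma/\kappa^4\rfloor$. Here the constant $C=C(d)$ is chosen so that the density is at least $86\cdot16^d\sigma^\delta$. For large $\sigma$ we have $M\ge\kappa^{17}$, $|\Pi|\le\sigma$ and $b\le\sigma$.

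In Lemma~\ref{lem:amplify} we then have $q^2=O(\sigma^{\eps/4})$ and $\nu/b=\Theta(\sigma^{3/2}/\kappa^{15/2})$. Hence $\gamma=\Omega(\sigma^{3/2-\eps/2})$, with a constant depending on $\eps$. Since $\Delta=O(\sigma)$, both $\gamma\ge4\Delta$ and $\gamma/2\ge\sigma^{3/2-\eps}$ hold for large $\sigma$. The lemma requires only $n\ge\sigma^{O(d)}$, which holds when $\delta$ is a sufficiently small multiple of $\eps$.
\qed
\end{proof}

\subsection{A Weighted Gadget}

The preceding gadget loses several factors of $\kappa$. Weights let us avoid this loss. The underlying grid is a version of the weighted preserver lower bound in~\cite{CE06}; the point here is that it needs only $O(\sqrt{|\Pi|})$ ports.

\begin{lemma}\label{lem:weighted}
For integers $\kappa,\mu\ge1$, there is a gadget with
$$|\Pi|=\kappa^2\mu^2,\quad M=\mu^2,\quad\nu=\Theta(\kappa\mu^4),\quad b=3\kappa\mu,\quad\Delta=1,\quad1/\eta=O\bigl((\kappa\mu)^{O(1)}\bigr).$$
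Its density is $\Omega(\kappa)$.
\end{lemma}

\begin{proof}
We use integer weights and rescale at the end. The grid has nodes $(t,x)$ with $0\le t\le M$ and $0\le x<2\kappa M$. For each slope $a\in\{0,\dots,\kappa-1\}$, join $(t,x)$ to $(t+1,x+a)$ with weight $\kappa^2+a^2$. The function
$$\psi_a(t,x)=2ax+t(\kappa^2-a^2)$$
is a potential. A forward step of slope $a'$ has slack $(a-a')^2$, and backward steps have positive slack.

For $0\le x_0<\kappa M$, the \emph{line} $(x_0,a)$ runs from $(0,x_0)$ to $(M,x_0+Ma)$ with slope $a$. These $\kappa^2M$ lines are edge-disjoint, and their edges are the critical ones. Assign to the line $(x_0,a)$ the in-port $i$ and the out-port $(c,r)$ given by
$$i=\lfloor x_0/\mu\rfloor-a,\qquad c=\lfloor x_0/M\rfloor+2a,\qquad r=x_0\bmod\mu.$$
There are at most $3\kappa\mu$ ports of each kind.

Let $\alpha_i(x)=\lfloor x/\mu\rfloor-i$ and $\beta_c(x)=c-\lfloor x/M\rfloor$. Define integer functions $f_i,g_c$ on $\{0,\dots,2\kappa M-1\}$, each with minimum value $0$, by
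\begin{align*}
f_i(x+1)-f_i(x)&=\alpha_i(x)+\alpha_i(x+1),\\
g_c(x+1)-g_c(x)&=-\beta_c(x)-\beta_c(x+1).
\end{align*}
Choose an integer $U$, polynomial in $\kappa\mu$, that exceeds $\max f_i+\max g_c+2\kappa^2M$ for all ports. For each line, join its in-port to its first node $(0,x)$ with weight $U+f_i(x)$. Join its last node $(M,x')$ to its out-port with weight $U+g_c(x')$.

Fix a line $(x_0,a)$, with ports $i$ and $(c,r)$. The path through this line has length less than $3U$, while a path through a third port has length at least $4U$. Any remaining path enters the grid at some $(0,x)$ and leaves it at some $(M,x')$ with $x'\equiv r\pmod\mu$. Its length is
$$2U+M(\kappa^2-a^2)+\bigl[f_i(x)-2ax\bigr]+\bigl[g_c(x')+2ax'\bigr]+(\text{its $\psi_a$-slack in the grid}).$$
The function $\alpha_i$ is nondecreasing and $\alpha_i(x_0)=a$. From the increments of $f_i$, the first bracket is minimized exactly when $\alpha_i(x)=a$. Similarly, $\beta_c$ is nonincreasing and $\beta_c(x_0+Ma)=a$, so the second bracket is minimized exactly when $\beta_c(x')=a$.

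Our line minimizes both brackets and has slack zero. Any other path doing so satisfies $\lfloor x/\mu\rfloor=\lfloor x_0/\mu\rfloor$ and $x'=x+Ma$. Then $x\equiv x'\equiv x_0\pmod\mu$, so $x=x_0$ and the path is our line. Thus each line gives the unique shortest path between its ports. In particular, distinct lines have distinct port pairs. Dividing all weights by $3U$ gives $\Delta=1$ and $\eta=1/(3U)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:middle}]
Let $d=\lceil2/\eps\rceil$. Use Lemma~\ref{lem:weighted} with $\kappa=\lceil Ck\rceil$ and $\mu=\lfloor\sqrt\sigma/\kappa\rfloor$, where $C=C(d)$ makes the density at least $86\cdot16^dk$. Then $|\Pi|\le\sigma$ and $b\le3\sqrt\sigma$. In Lemma~\ref{lem:amplify} we get
$$\gamma=\Omega\bigl(\mu^3\sigma^{-1/d}\bigr)=\Omega\bigl((\sigma/k^2)^{3/2}\sigma^{-\eps/2}\bigr).$$
For large $\sigma$, this exceeds both $4$ and twice the claimed error. Since $\ell$, $\nu$ and $q$ are polynomial in $\sigma$, the lemma applies for all $n\ge\sigma^{O(d)}$.
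\qed
\end{proof}

\section{Lower Bounds with Logarithmic Error}\label{sec:log}

\begin{theorem}\label{thm:levels}
For every $\eps>0$ there is a constant $C$ with the following property. For all sufficiently large $\sigma$, all integers $h\ge1$ and all $n\ge(\sigma h)^{Ch}$, there is an unweighted $n$-node graph with $\sigma$ sources in which every sourcewise spanner with at most $n\sigma^{1-\eps}$ edges has error at least $h/2$.
\end{theorem}

Theorem~\ref{thm:log}(b) follows by taking $h=\lfloor\log n/(2C\log\sigma)\rfloor$, which is at most $\sigma$ when $\sigma\ge\log n$.

\begin{proof}
Fix an integer $d\ge5$ with $d>4/\eps$, and let $q=\lfloor\sigma^{1/d}\rfloor$ and $Q=dq^2$. Following Behrend~\cite{Beh46}, use the pigeonhole principle to choose $A\subseteq[q]^d$ with $|A|\ge q^d/Q$ whose vectors all have the same squared norm $\rho\le Q$. There will be one source for each \emph{direction} $a\in A$. Set
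$$\lambda=2Qh,\qquad m=\lambda^d/Q,\qquad\tau=3dq\lambda,\qquad L=m^{h-1}\tau|A|.$$
Let $N$ be the largest power of two with $44\,hLN^d\le n$. For large enough $C$, we have $N\ge8qhL$.

\medskip\noindent\emph{Levels and potentials.} There are $h$ levels. Level $i$ has $m^{i-1}$ disjoint \emph{sheets}, indexed by $J\in[m]^{i-1}$, each of length $\ell_i=L/m^{i-1}$. Put $T_1=0$ and $T_{i+1}=T_i+\ell_i+\tau$. A sheet of level $i$ has a node for each \emph{location} $(t,x)$ with $T_i\le t\le T_i+\ell_i$ and $x\in\{0,\dots,N-1\}^d$.

For $a\in A$, define on all sheets
$$\phi_a(t,x)=t+\frac{\ip ax-t\rho}{Q}.$$
Every edge within a sheet will be a unit edge from some $(t,x)$ to $(t+1,x+a')$ with $a'\in A$. Along it, $\phi_a$ increases by $1-|a-a'|^2/(2Q)\in(0,1]$. So the forward step has slack $|a-a'|^2/(2Q)$, and the backward step has slack at least $1$.

Call $x-ta$ the \emph{$a$-intercept} of $(t,x)$. A step along the edge above changes this intercept by $\pm(a'-a)$. Since $\|a'-a\|_\infty\le|a'-a|^2$, we have the following fact.
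\begin{enumerate}
\item[$(*)$] A path of $\phi_a$-slack $\theta$ within a sheet changes the $a$-intercept by at most $2Q\theta$ in the $\ell_\infty$ norm.
\end{enumerate}

\noindent\emph{Lines.} Let $g=\lfloor N/(4\lambda)\rfloor$. For $Z\in\{0,\dots,g-1\}^d$, the \emph{strip} $Z$ is the set of intercepts $2\lambda Z+\{0,\dots,\lambda-1\}^d$. Different strips are at $\ell_\infty$ distance more than $\lambda$. As $Q$ divides $\lambda$, each strip contains at least $m$ points $\xi$ with $\ip a\xi\equiv0\pmod Q$. Choose $m$ of them, and call them $\xi_{a,Z,1},\dots,\xi_{a,Z,m}$.

In each sheet $J$, add the \emph{line} $(a,Z,J,j)$ for all $a$, $Z$ and $j\in[m]$. It runs through the locations $(t,\xi_{a,Z,j}+ta)$. These lie in the sheet, because intercepts have coordinates below $N/2$ and $t\le2hL$. On this line $\phi_a=t+\ip a{\xi_{a,Z,j}}/Q$ is an integer. The lines are edge-disjoint, and each level has the same number of line edges:
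$$E_0=L|A|g^dm\ \ge\ \frac{L|A|N^d}{8^dQ}.$$

\noindent\emph{Wires.} Consider a line $(a,Z,J,j)$ in a level $i<h$. Join its last node to the first node of each of the $m$ lines $(a,Z,(J,j),j')$, $j'\in[m]$, in level $i+1$. Call these \emph{$a$-wires}. If the two lines have intercepts $\xi$ and $\xi'$, give the wire the length
$$\tau+\ip a{\xi'-\xi}/Q.$$
This is an integer, and it equals the increase of $\phi_a$ along the wire. Any vector $v$ with $\|v\|_\infty\le q$ satisfies $|\ip v{\xi'-\xi}|\le dq\lambda=\tau/3$. In particular, the length lies in $[\tau/2,2\tau]$.

For any $a'\in A$, the increase of $\phi_{a'}$ along this wire is
$$\tau\Bigl(1-\frac{|a-a'|^2}{2Q}\Bigr)+\frac{\ip{a'}{\xi'-\xi}}{Q}.$$
If $a'\ne a$, then $|a-a'|^2\ge2$ because $a$ and $a'$ have equal norms. So the forward step has $\phi_{a'}$-slack
$$\frac{\tau|a-a'|^2}{2Q}+\frac{\ip{a-a'}{\xi'-\xi}}{Q}\ \ge\ \frac{2\tau}{3Q}\ \ge\ h.$$
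For every $a'$, the backward step has slack at least $\tau/2-\tau/(3Q)\ge h$.

\medskip\noindent\emph{Sources.} For each $a\in A$, attach an out-tree for $\phi_a$, with $\Gamma=h$, to the first nodes of the level-$1$ lines of direction $a$. Lemma~\ref{lem:tree} applies because $\phi_a$ is integral on these nodes and every $\phi_{a'}(0,\cdot)$ is $1$-Lipschitz in the $\ell_\infty$ norm. The root is the source $s_a$. Extend $\phi_a$ to this tree by part (i) of the lemma, and to the other trees by part (ii). Outside the sheets, the steps down the tree of $s_a$ and the forward steps on $a$-wires have $\phi_a$-slack $0$. All other steps outside the sheets have slack at least $h$.

The sheets have at most $2hLN^d$ nodes. At most $m^{h-1}|A|N^d$ wires leave each level, so their total length over all levels is at most $2hLN^d$. The trees have total length at most $40h|A|N^d\le40LN^d$. Hence the graph has at most $n$ nodes after subdivision. The choice of $N$ gives $n<44\cdot2^dhLN^d$, so for large $\sigma$,
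$$\frac{hE_0}{2}\ \ge\ \frac{n|A|}{88\cdot16^dQ}\ =\ \Omega(nq^{d-4})\ \ge\ n\sigma^{1-\eps}.$$

\noindent\emph{The error.} Let $H$ have at most $hE_0/2$ edges. Call a line \emph{intact} if $H$ contains all its edges. Choose $a$, $Z$ and $j_1,\dots,j_h$ uniformly at random, and let
$$\Lambda_i=(a,Z,(j_1,\dots,j_{i-1}),j_i).$$
Then $\Lambda_i$ is uniform among the lines of level $i$. The probability that it is intact is at most the number of line edges of $H$ in that level, divided by $E_0$. The expected number of intact $\Lambda_i$ is therefore at most $h/2$. Fix a choice for which at least $h/2$ of them are not intact, and let $z$ be the last node of $\Lambda_h$. The path from $s_a$ to $z$ through $\Lambda_1,\dots,\Lambda_h$ has $\phi_a$-slack zero.

Suppose that $H$ has an $s_a\leadsto z$ path of slack less than $h/2$. This path descends the tree of $s_a$, and afterwards leaves sheets only by forward steps on $a$-wires. So it visits one sheet in each level. In that sheet it runs from the first node of a line of direction $a$ to the last node of such a line.

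By $(*)$, its intercept changes by less than $\lambda$ within each sheet, so these two lines belong to the same strip. Wires also preserve the strip. Since the path ends at $z$, this strip is always $Z$. Moreover, the path ends in the sheet $(j_1,\dots,j_{h-1})$, and this index records the line from which it left each earlier level. Hence its portion in level $i$ ends at the last node of $\Lambda_i$.

The slack of this portion is an integer, because its length and the values of $\phi_a$ at its ends are integers. If the slack is zero, then the portion uses only forward steps of direction $a$, so it equals $\Lambda_i$ and $\Lambda_i$ is intact. Thus each of the at least $h/2$ lines that are not intact contributes slack at least $1$. This contradiction completes the proof.
\qed
\end{proof}

\section{Conclusions and Open Problems}

When the number of sources is at most a small power of $n$, the optimal error of sourcewise spanners is about $\sigma^{3/2}W$ at linear size, and $\Theta(\log n/\log\sigma)W$ at sizes from $n\sigma^{1/2+\eps}$ to $n\sigma^{1-\eps}$. In both regimes, unweighted graphs are already essentially the hardest.

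At size $kn$ with $1<k<\sqrt\sigma$, our bounds for weighted graphs differ by a factor of about $k$. The upper bound rests on the branching bound for distance preservers, and the lower bound on the grid of Lemma~\ref{lem:weighted}. By Lemma~\ref{lem:amplify}, a better gadget would translate directly into a better lower bound. It would also be interesting to know whether Theorem~\ref{thm:middle} holds without weights, and to find the right exponent for linear-size sourcewise emulators.

The main remaining problem is the all-pairs exponent. Distribution trees remove the cost of a wide lattice from the number of sources, but not from the number of nodes. A tight all-pairs bound would have to account for that cost as well.

\end{document}
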